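# Twin-Field Quantum Key Distribution Networks with Cubic Key-Rate Scaling in the Interference Visibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two-photon twin-field quantum key distribution (TP-TFQKD) was designed for networks with poor interference and independently configured users. With visibility $V$ and single-arm transmittance $\eta$, its key rate scales as $V^4\eta$. We show that this is a limit of the encoding: no two-way post-processing lets sending-or-not-sending, two-photon or mode-pairing protocols exceed this order. We then obtain a rate of order $V^3\eta$ with the same relay, by combining phase encoding at an intensity proportional to $V$ with iterated parity checks. The protocol has finite-key security against coherent attacks and needs no relation between the users' intensities or probabilities. For equal arms, high loss and negligible dark counts, its rate exceeds that of TP-TFQKD at every visibility, by a factor of at least $0.55/V$. The cubic law is optimal for fixed-intensity phase encodings. At low visibility the protocol tolerates a dark-count probability of order $V^2\eta$, which is optimal for any source, whereas the encodings above stop at order $V^4\eta$.

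## I. Introduction

Twin-field quantum key distribution (TFQKD) [1] overcomes the repeaterless bound [2] by interfering two weak pulses at an untrusted relay. Its variants form two main families.

- *Phase-matching type* protocols [3–5] encode the key in the phase of a pulse of fixed intensity.
- *Single-photon type* protocols encode it in the presence of a phase-randomized pulse. They include sending-or-not-sending (SNS) TFQKD [6] and its actively odd-parity pairing (AOPP) version [7]. The later mode-pairing protocols [8] use the same encoding.

A network link may have low visibility, and a user cannot easily retune for each partner. Xie et al. [9] proposed TP-TFQKD for this situation. It is of single-photon type, and it removes the SNS constraint that ties together the two users' intensities and probabilities. They chose this family because its key bits are insensitive to interference errors.

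Both families are known to give some key at interference error rates $e_d=(1-V)/2$ near 50% [6,10]. Advantage distillation with one repetition block improves the phase-matching rates [11]. However, the rates of TP-TFQKD and of phase matching with one block of any length are both $O(V^4\eta)$ (Sec. IV B). We know of no published rate that decays more slowly with $V$.

In this work we raise the rate to order $V^3\eta$ and prove matching limits. At low visibility the results are as follows.

| Encoding | Best key rate | Largest dark-count probability |
|---|---|---|
| Single-photon type | $\Theta(V^4\eta)$ | $O(V^4\eta)$ |
| Phase-matching type | $\Theta(V^3\eta)$ | $\Theta(V^2\eta)$ |
| Any source | $\Omega(V^3\eta)$, $O(V^2\eta)$ | $\Theta(V^2\eta)$ |

Thus phase matching, suitably processed, is the more tolerant family.

Several tools are taken from earlier work. Iterated parity checks are due to Maurer [12] and are the B steps of Gottesman and Lo [13], which Yin and Chen [14] applied to coherent-state TFQKD. Their quadratic yield for weak classical correlations was established by Jost, Maurer and Ribeiro [15]. Our phase-error estimate builds on operator dominance [16]. Non-positive operators that imitate a classical variable without increasing its variance were used in Ref. [17] to prove zero key for Bell-diagonal sources, and our Lemma 2 is a quantitative form of that idea. The new results are the cubic law, its attainment with finitely many test states, and the upper bounds.

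## II. Iterated-parity TFQKD protocol

Alice fixes an amplitude $\alpha=\sqrt{\mu_a}$ and finitely many test states $\tau_i^a$. Bob fixes $\beta=\sqrt{\mu_b}$ and $\tau_j^b$. For $s=\pm1$, define

$$
\begin{aligned}
\sigma_s&=\tfrac14\big(|\alpha,s\beta\rangle\langle\alpha,s\beta|+|{-\alpha},-s\beta\rangle\langle-\alpha,-s\beta|\big),\\
\sigma_s^{\rm ev}&=\tfrac18\big(|\alpha,s\beta\rangle+|{-\alpha},-s\beta\rangle\big)\big(\langle\alpha,s\beta|+\langle-\alpha,-s\beta|\big).
\end{aligned}
$$

The users choose a phase-error threshold $q\in(0,1/2)$ and real weights $w^s_{ij}$ such that

$$
T_s:=\sigma_s^{\rm ev}-q\sigma_s\ \le\ W_s:=\sum_{ij}w^s_{ij}\,\tau_i^a\otimes\tau_j^b. \tag{1}
$$

Such weights exist for test states that each user chooses without reference to the other. Let $\tau$ be the phase-randomized coherent state of intensity 2.

**Lemma 1.** *Let $\mu_a,\mu_b\le1/8$. Let Alice's test states be $|\pm\alpha\rangle$, $\tau$, and $|iz_1\rangle,\dots,|iz_D\rangle$ for distinct $z_k\in[-\alpha,\alpha]$, and let Bob's be analogous. Then there are weights with*

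$$T_s\le W_s\le T_s+2\delta\,\tau\otimes\tau,\qquad \delta=O(\chi^D),$$

*where $\chi=\max_{u=a,b}\sqrt{2\mu_u}/(1-\sqrt{\mu_u})<0.78$.*

The proof is in Appendix A. All parameters in the following steps are fixed in advance, and $h$ is the binary entropy.

*1. Preparation.* In each of $N$ rounds, Alice either sends $\tau_i^a$, with probability $p_i^a>0$, or selects the key mode. In the key mode she sends $|(-1)^x\alpha\rangle$ for a uniform bit $x$. Bob acts likewise with a bit $y$. Both select the key mode with probability $P_K$.

*2. Measurement.* Charlie interferes the pulses. He announces $c=\pm1$ if exactly one detector clicks, and failure otherwise.

*3. Sifting.* After all of Charlie's announcements, the users disclose their modes and test settings. Successful rounds with both users in key mode give $n$ raw bits. Bob flips $y$ when $c=-1$.

*4. Parameter estimation.* For $r\in\{0,1\}$, each successful round with test settings $(i,j)$ receives the score $z=w^s_{ij}/(p_i^ap_j^b)$, where $s=(-1)^rc$. Fix $0<\gamma\le P_K/2$ such that $\gamma|z|\le1/2$ for all possible scores. The users abort unless, for both values of $r$,

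$$
\sum(z+\gamma z^2)+\frac{\gamma n}{P_K^2}+\frac{\ln(1/\epsilon)}{\gamma}\le0. \tag{2}
$$

*5. Postprocessing.* The users apply a common random permutation to the raw bits and then repeat the following step $k$ times. They pair consecutive bits, compare the parities of each pair, and keep the first bit of each pair whose parities agree. A survivor represents $L=2^k$ raw bits. They keep the first $m$ survivors and abort if there are fewer.

Alice sends $\lambda_{\rm EC}$ bits for error correction and a verification hash. Two-universal hashing then gives a key of length

$$
\ell=\Big\lfloor m[1-h(\bar\phi)]-\lambda_{\rm EC}-\Big\lceil\log_2\frac1{\varepsilon_{\rm cor}}\Big\rceil-2\log_2\frac1{2\varepsilon_{\rm PA}}\Big\rfloor, \tag{3}
$$

where

$$
\bar\phi=\min\left\{\frac12,\ \frac{1-(1-2q)^L}{2}+\sqrt{\frac{\ln[(N+1)^2/\epsilon]}{2m}}\right\}.
$$

## III. Security proof

**Theorem 1.** *If Eq. (1) holds, the protocol is $\varepsilon_{\rm cor}$-correct and $(2\sqrt{3\epsilon}+\varepsilon_{\rm PA})$-secret against coherent attacks by an adversary who controls the channels and the relay.*

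*Proof.* Correctness follows from the verification hash. For secrecy, let Alice prepare $(|0\rangle_A|\alpha\rangle+|1\rangle_A|{-\alpha}\rangle)/\sqrt2$ in the key mode, and let Bob do likewise. Give each qubit pair a bit-error label $r$, determined by $Z_AZ_B=(-1)^rc$ before Bob's flip. Give it a phase-error label $\phi$, equal to 1 if $X_AX_B=+1$ and 0 otherwise. The outcome $Z_AZ_B=s$ leaves the light in $\sigma_s$. The further outcome $\phi=1$ leaves it in $\sigma_s^{\rm ev}$.

Implement each parity check by local CNOT gates followed by $Z$ measurements of the discarded qubits. Survival depends only on the labels $r$, and all $L$ rounds in a survivor have the same $r$. Its $X_AX_B$ value is the product of the values of those rounds, and this product commutes with the announced parities. Its phase error is therefore the parity of its $L$ labels $\phi$. To bound the number of phase errors, we may thus measure all labels at the start.

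Fix $r$ and assign a number $u$ to each round:

- $u=(\phi-q)/P_K$ for a raw bit with label $r$;
- $u=-z$ for a scored test round;
- $u=0$ otherwise.

Let $o$ denote the users' settings and measurement outcomes in one round. Let $\omega_o$ be the corresponding unnormalized optical state, and put $\omega=\sum_o\omega_o$. For each announcement $c=\pm1$, Eq. (1) gives

$$
0\le\sum_o[1+\gamma u(c,o)]\,\omega_o=\omega+\gamma(T_s-W_s)\le\omega .
$$

For a failed round the sum equals $\omega$. Eve's announcements are the outcome of one POVM on all $N$ rounds. Taking tensor products and summing over that POVM gives $\mathbb E\prod(1+\gamma u)\le1$.

By Markov's inequality and $\ln(1+v)\ge v-v^2$ for $v\ge-1/2$,

$$\sum u\le\gamma\sum u^2+\ln(1/\epsilon)/\gamma$$

except with probability $\epsilon$. Together with Eq. (2), this implies that at most a fraction $q$ of the raw bits with label $r$ have $\phi=1$. The total failure probability for the two values of $r$ is at most $2\epsilon$.

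Now condition on the label counts and on the permuted pattern of $r$. The labels $\phi$ are uniformly arranged within each of the two classes. This is the distribution of independent Bernoulli variables with the empirical means, conditioned on their two sums. That conditioning event has probability at least $(N+1)^{-2}$, because each sum takes its most likely value.

Without the conditioning, the survivors' phase errors are independent and have means at most $[1-(1-2q)^L]/2$. If $\bar\phi=1/2$, no key is produced. Otherwise, Hoeffding's inequality shows that more than $m\bar\phi$ phase errors occur with probability at most $\epsilon$.

On the subnormalized state in which the protocol reaches error correction, we therefore have $H_{\max}^{\sqrt{3\epsilon}}(X_A|X_B)\le mh(\bar\phi)$. The uncertainty relation [18] gives

$$H_{\min}^{\sqrt{3\epsilon}}(Z_A|E)\ge m[1-h(\bar\phi)],$$

where $E$ includes the transcript so far. If that state has trace at most $3\epsilon$, secrecy is immediate. Subtracting the disclosed bits and applying the leftover hash lemma [18] proves the claim for Eq. (3). ∎

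## IV. Performance and Discussion

Let the arms have transmittances $\eta_a,\eta_b\le1/5$, including detector efficiency, and put $\eta=\min\{\eta_a,\eta_b\}$. Write the dark-count probability as $p_d=1-e^{-d}$. For coherent inputs of arbitrary complex amplitudes, the relay's POVM elements $M_\pm$ satisfy

$$
\begin{aligned}
\langle\alpha,\beta|M_\pm|\alpha,\beta\rangle&=e^{-\Lambda-2d}\,(e^{\lambda_\pm+d}-1),\\
\Lambda=\eta_a|\alpha|^2+\eta_b|\beta|^2,\qquad
\lambda_\pm&=\Lambda/2\pm V\sqrt{\eta_a\eta_b}\,\mathrm{Re}(\bar\alpha\beta),
\end{aligned}\tag{4}
$$

with $0<V<1$. This model is exact for mode mismatch. It holds to first order in the transmittance for random phase noise. A constant phase offset, as simulated in Ref. [9], can be compensated and is not our concern. The model is used for rates only, and Theorem 1 does not depend on it.

### A. Key rate in a quantum network

Let every user adopt the same intensity $\mu$. For each connected pair, Charlie attenuates the stronger arm so that both have transmittance $\eta$. The source settings are then independent of the partner and of the link loss.

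Let $Q_r$ be the probability that a key-mode round succeeds with bit-error label $r$, and define

$$
\tanh\vartheta=\frac{Q_0-Q_1}{Q_0+Q_1},\qquad
\xi=e^{-4\mu}\,\frac{\eta\mu(1-V)-d}{\eta\mu(1-V)+d}.
$$

Appendix B shows that, when $\xi>0$, the protocol approaches the rate per pulse

$$
R=(Q_0+Q_1)\,\frac{\tanh\vartheta}{L\tanh L\vartheta}
\left[1-h\Big(\frac{1-\xi^L}{2}\Big)-f\,h\Big(\frac{1-\tanh L\vartheta}{2}\Big)\right], \tag{5}
$$

where $f\ge1$ is the error-correction inefficiency.

A length $L\sim1/V$ brings the bit error to a constant and retains a fraction of order $V^2$ of the bits. Only $L$ pulses contribute to a survivor's phase error, although about $L^2$ clicks were consumed to produce it. The intensity can therefore be of order $V$, and the rate is of order $\eta V\cdot V^2$.

**Theorem 2.** *Put $\theta=\operatorname{artanh}V$.*

*(i) For $p_d=0$ and $f=1$, the protocol achieves*

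$$R\ge0.01\,V\min\{\theta,2\}^2\,\eta\ge0.01\,V^3\eta .$$

*(ii) For every $\kappa<1/32$ and $f\ge1$, there are $c_0,V_0>0$ such that it achieves $R\ge c_0V^3\eta$ whenever $V\le V_0$ and $p_d\le\kappa V^2\eta$. Eight test states per user suffice for this.*

The proof is in Appendix B.

### B. Comparison with TFQKD protocol variants

Take equal arms, $p_d=0$, $f=1$, ideal parameter estimation and $\eta\to0$. Optimizing the rate of Ref. [9] over both users' intensities and probabilities gives (Appendix B)

$$
R_{\rm TP}\simeq0.0248\,\eta\left[1-h\Big(\frac{1-V^2}{2}\Big)\right]. \tag{6}
$$

The guarantee of Theorem 2(i) is larger than $R_{\rm TP}$ for every $V$, and it is at least $0.55R_{\rm TP}/V$. Table I evaluates the two closed formulas.

**Table I.** Values of Eqs. (5) and (6) as $\eta\to0$, with $\mu=\theta/40$ and $1\le L\theta<2$.

| $e_d$ | $L$ | $R/\eta$ | $R_{\rm TP}/\eta$ | Ratio |
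|---|---|---|---|---|
| 10% | 1 | $1.30\times10^{-2}$ | $7.94\times10^{-3}$ | 1.6 |
| 25% | 2 | $2.03\times10^{-3}$ | $1.13\times10^{-3}$ | 1.8 |
| 40% | 8 | $1.06\times10^{-4}$ | $2.86\times10^{-5}$ | 3.7 |
| 45% | 16 | $1.30\times10^{-5}$ | $1.79\times10^{-6}$ | 7.3 |

For $L=1$ and $L=2$ the post-processing is that of known protocols [4,11]. For larger $L$, iteration is essential. A single repetition block of length $L$ has the same bracket as Eq. (5), but its yield is at most $(2/L)[(1+V)/2]^L$.

Since $h(p)\ge2p$ for $p\le1/2$ and $1-h((1-v)/2)\le v^2$, that bracket is positive only if $1-e^{-4\mu L}<\tanh^2L\theta$. This forces $\mu<L\theta^2/4$. The single-block rate is consequently at most

$$\eta\,\theta^4L^2[(1+V)/2]^L,$$

which is $O(V^4\eta)$ uniformly in $L$ as $V\to0$.

### C. Limits for arbitrary post-processing

Consider any protocol that uses the relay (4), prepares its rounds independently and identically, and discards failed rounds. Test data serve only to decide acceptance. The remaining classical data may undergo any two-way public processing.

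Call the protocol *single-photon type* if its key-generating states are diagonal in photon number and their optical phases are used only for testing. This covers SNS, AOPP, TP-TFQKD and intensity-encoded mode pairing. Call it *phase-matching type* if each user's key-mode states are coherent states of one intensity, with any distribution of phases.

Put $t_u=\eta_u/(1-\eta_u)$ and $\bar t=t_at_b/(t_a+t_b)$, so that $\eta/2\le\bar t\le1.25\eta$.

**Theorem 3.** *The asymptotic secret key rate obeys the following bounds.*

*(a) For any source, $R\le3\big[\tfrac12(1+V^2)V^2\bar t-p_d\big]_+$.*

*(b) For single-photon type protocols with $V\le1/20$, $R\le3\big[3V^4\bar t-p_d\big]_+$.*

*(c) For phase-matching type protocols, $R\le200\,V^3\eta$.*

The proof is in Appendix C. Part (b) shows that no new pairing rule can close the gap to Theorem 2. Part (c) shows that the cubic law is optimal within its family, for any channel asymmetry.

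For equal arms with small $V$ and $\eta$, part (a) excludes all key once $p_d$ exceeds about $V^2\eta/4$. Theorem 2(ii) comes within a factor of eight of this limit. Single-photon type protocols already fail at about $1.5V^4\eta$.

## V. Conclusion

We have improved the visibility dependence of the TFQKD key rate from $V^4$ to $V^3$, while keeping the users' source settings independent. The exponents are exact for both main protocol families. The tolerable loss is optimal up to a constant among all sources used with this relay.

The new gain lies at large interference error, and the constants in Theorem 3 are not tight. The sources are assumed to emit their specified states. Encodings outside the two families, such as Gaussian modulation [19] or vacuum combined with fixed phases [20], are bounded here only by part (a). Whether any of them can exceed order $V^3\eta$ remains open.

## Appendix A: Construction of the test weights

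Define $\|O\|_\tau=\|\tau^{-1/2}O\tau^{-1/2}\|$ and

$$
F(z)=\sum_{n,n'}\frac{(iz)^n(-iz)^{n'}}{\sqrt{n!\,n'!}}\,|n\rangle\langle n'| .
$$

For real $z$ we have $F(z)=e^{z^2}|iz\rangle\langle iz|$, while $F(-i\alpha)=e^{\mu_a}|\alpha\rangle\langle-\alpha|$. The function is analytic in this norm for $|z|<\sqrt2$, with $\|F(z)\|_\tau=e^2/(1-|z|^2/2)$.

Interpolate $F$ by a polynomial at $z_1,\dots,z_D$ and evaluate it at $-i\alpha$. Hermite's remainder formula on the unit circle bounds the error by

$$
\frac{2e^2}{1-\alpha}\left(\frac{\sqrt2\,\alpha}{1-\alpha}\right)^D .
$$

Thus $|\alpha\rangle\langle-\alpha|$ is within $O(\chi^D)$ of a complex linear combination of Alice's test states. The same holds for Bob.

The diagonal terms of $T_s$ are already products of test states. Substitute the two approximations into one off-diagonal term, and their adjoints into the other. This gives a real combination $T_s'$ of test states with $\|T_s'-T_s\|_{\tau\otimes\tau}\le\delta=O(\chi^D)$. Then $W_s=T_s'+\delta\,\tau\otimes\tau$ proves Lemma 1. ∎

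## Appendix B: Detailed calculation of the key rates

### 1. Derivation of Eq. (5)

Here $\Lambda=2\eta\mu$, $\lambda_r=\eta\mu[1+(-1)^rV]$ and $Q_r=e^{-\Lambda-2d}(e^{\lambda_r+d}-1)$. Since $(e^v-1)/v$ is increasing,

$$
Q_0+Q_1\ge e^{-\Lambda-2d}\Lambda,\qquad \tanh\vartheta\ge\frac{V}{1+2d/\Lambda}. \tag{B1}
$$

Analytic continuation of Eq. (4) gives the matrix element between $|\alpha,s\beta\rangle$ and $|{-\alpha},-s\beta\rangle$ as $e^{-4\mu+\Lambda-2d}(e^{d-\lambda_r}-1)$. The phase-error rate $\phi_r$ in class $r$ therefore obeys

$$
1-2\phi_r=e^{-4\mu+2\Lambda}\,\frac{1-e^{d-\lambda_r}}{e^{\lambda_r+d}-1}
\ge e^{-4\mu}\,\frac{\lambda_r-d}{\lambda_r+d}\ge\xi .
$$

The state $\tau\otimes\tau$ succeeds with probability at most $4\eta+2d$. By Lemma 1, the mean score per round is at most

$$
Q_r(\phi_r-q)+2\delta(4\eta+2d). \tag{B2}
$$

If this is negative, then with $\gamma=N^{-1/2}$ the test (2) passes with probability tending to one. Taking $D$ large lets $q$ approach $(1-\xi)/2$. The test probabilities can be made arbitrarily small.

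After $j$ parity steps, the bit-error rate is $[1-\tanh(2^j\vartheta)]/2$. The next step has yield

$$
\frac{1+\tanh^2(2^j\vartheta)}4=\frac{\tanh(2^j\vartheta)}{2\tanh(2^{j+1}\vartheta)} .
$$

The product of the yields telescopes to the factor in Eq. (5), and it increases with $\vartheta$.

### 2. Proof of Theorem 2

(i) For $\theta<2$, choose $L$ with $u=L\theta\in[1,2)$, and take $\mu=\theta/40$. Define

$$C(u)=1-h\Big(\frac{1-\tanh u}2\Big),\qquad H(u)=h\Big(\frac{1-e^{-u/10}}2\Big).$$

Equations (5) and (B1) give

$$
R\ge e^{-0.02}\,\eta V\theta^2\,\frac{C(u)-H(u)}{20u\tanh u}.
$$

The function $H$ is concave, and its tangent at $u=1.4$ gives $H(u)\le0.115+0.167u$. Also $u\tanh u\le1.2u-0.438$ on $[1,2]$, because this holds at $u=1$ and the derivative of $u\tanh u$ is below 1.2.

The derivative $C'(u)=u\,\mathrm{sech}^2u/\ln2$ decreases on $[1,2]$, and $C(1)>0.472$, $C(2)>0.870$. Concavity gives $C(u)\ge0.026+0.413u$ there. Hence $C-H\ge0.205\,u\tanh u$, and $R>0.01V\theta^2\eta$.

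For $\theta\ge2$, take $L=1$ and $\mu=1/20$. Then $R\ge0.1e^{-0.02}\eta[C(2)-H(2)]>0.04\eta$. The inequalities are strict, so finite $D$ suffices.

(ii) Take $\mu=V/8$ and the five nodes $0,\pm\alpha/2,\pm\alpha$. Then $\delta=O(V^{5/2})$, while $Q_r=\Theta(\eta V)$. By Eq. (B2), we may choose $q$ with

$$
-\ln(1-2q)\le(\tfrac12+16\kappa)V+O(V^{3/2}).
$$

Equation (B1) gives $\vartheta\ge V-O(V^2)$. Choose $L$ with $u=LV\in[u_0,2u_0)$. Using $1-h((1-v)/2)\ge v^2/(2\ln2)$, the bracket in Eq. (5), with $1-2q$ in place of $\xi$, is at least

$$
\frac{e^{-(1+32\kappa)u}}{2\ln2}-f\,h\Big(\frac1{1+e^{2u}}\Big)-o(1)\qquad(V\to0).
$$

The second term is $O(ue^{-2u})$, and $1+32\kappa<2$. For a large fixed $u_0$, the bracket is thus bounded below by a positive constant. The prefactor is $\Omega(\eta V\cdot V/L)=\Omega(V^3\eta)$. ∎

### 3. Rate of TP-TFQKD

Let $p_a,p_b$ be the sending probabilities. In the limit of Sec. IV B, the single-photon pair count of Ref. [9], divided by $N\eta$, is

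$$
\frac{p_a(1-p_a)p_b(1-p_b)\mu_a\mu_be^{-\mu_a-\mu_b}}{\max\{(1-p_a)p_b\mu_b,\ p_a(\mu_a+p_b\mu_b)\}} .
$$

The best $p_a$ makes the two entries in the denominator equal. The remaining stationarity conditions give $\mu_b=1-\mu_a=\rho$ and $p_b=\rho/(1+\rho)$, where $\rho^3+\rho^2+\rho=1$. The maximum is $\rho^3/[e(1+\rho)^2]\simeq0.0248$. The two matched bins suffer independent interference errors, so the phase error is $(1-V^2)/2$. This gives Eq. (6).

The power series of $h$ gives $R_{\rm TP}\le0.0179V^4(1+0.39V^4)\eta$. Comparing coefficients with

$$\theta^2/V^2=1+\tfrac23V^2+\tfrac{23}{45}V^4+\tfrac{44}{105}V^6+\cdots$$

shows that, for $\theta<2$,

$$R/R_{\rm TP}\ge0.55\,\big(V^{-1}+\tfrac23V+0.12V^3+0.15V^5\big).$$

The expression in parentheses exceeds 1.88 on $(0,1)$. For $\theta\ge2$, the ratio exceeds 1.5.

## Appendix C: Proof of the upper bounds

We use attacks that reproduce Eq. (4) for every input. The tests then pass with probability tending to one and may be omitted. We also give each user the label, $x$ or $y$, of a pure component of the emitted state. This can only help them. For single-photon type protocols the labels are photon numbers.

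### 1. A bound from variance domination

Call a positive operator $\mathcal N$ *admissible* if the vectors $\psi_{xy}=\sqrt{\mathcal N}|x,y\rangle$ satisfy

$$
\Big\|\sum_iz_iG_i\psi_{xy}\Big\|^2\le\sum_i|z_i|^2f_i(x)g_i(y)\quad\text{for all complex }z_i. \tag{C1}
$$

Here the $G_i$ are fixed Hermitian operators summing to $I$, and $f_i,g_i\ge0$. The $G_i$ need not be positive. The *excess* of $\mathcal N$ is $\mathbb E[\sum_if_ig_i-\|\psi_{xy}\|^2]$. If $\langle x,y|\mathcal N|x,y\rangle$ factorizes, the single operator $G=I$ gives zero excess.

**Lemma 2.** *If $M_+$ and $M_-$ are sums or integrals of admissible operators $\mathcal N_j$ with total excess $\Delta$, then $R\le\log_2(1+\Delta)$.*

*Proof.* Eve applies the instrument with Kraus operators $\sqrt{\mathcal N_j}$, together with one for failure. She announces $c$ and keeps $j$ and the output. Equation (C1) says that a certain linear map is a contraction, so it also holds for tensor products over the retained rounds.

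Fix the announcements, the retained rounds and the outcomes $j$. A transcript $T$ and keys $k,k'$ have conditional probability $A_{Tk}(\mathbf x)B_{Tk'}(\mathbf y)$, as in any public-discussion protocol. Eve's unnormalized state when both keys equal $k$ is

$$\rho_{Tk}=\mathbb E\big[A_{Tk}B_{Tk}|\psi\rangle\langle\psi|\big].$$

Put $p_{ki}=\mathbb E[A_{Tk}f_i]\,\mathbb E[B_{Tk}g_i]$, where $i$ now indexes strings.

Let $(r_a,|a\rangle)$ and $(s_b,|b\rangle)$ be the eigenpairs of $\rho_{Tk}$ and $\rho_{Tk'}$. Take $v>0$ and $O=\sum_iz_iG_i$ with $z_i=vp_{k'i}/(p_{ki}+vp_{k'i})$. Then

$$
\sum_{a,b}|\langle b|a\rangle|^2\frac{r_a\,vs_b}{r_a+vs_b}
\le\mathrm{Tr}\,\rho_{Tk}O^2+v\,\mathrm{Tr}\,\rho_{Tk'}(I-O)^2
\le\sum_i\frac{p_{ki}\,vp_{k'i}}{p_{ki}+vp_{k'i}} .
$$

The first inequality follows by minimizing over each $\langle b|O|a\rangle$ separately. The second is Eq. (C1). Integrating against $v^{-3/2}dv/\pi$ gives

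$$\mathrm{Tr}\sqrt{\rho_{Tk}}\sqrt{\rho_{Tk'}}\le\sum_i\sqrt{p_{ki}p_{k'i}}.$$

By Cauchy–Schwarz,

$$
\Big\|\sum_k\sqrt{\rho_{Tk}}\Big\|_2^2\le\sum_{i,k,k'}\mathbb E[A_{Tk}f_i]\,\mathbb E[B_{Tk'}g_i].
$$

Sum over $T$, using $\sum_{T,k,k'}A_{Tk}B_{Tk'}=1$, and then over the other records. Each discarded round contributes its probability. Eve's full states $\rho_k$ therefore obey $\|\sum_k\sqrt{\rho_k}\|_2^2\le(1+\Delta)^N$.

If a key with $K$ values is $\varepsilon$-close to ideal, then $\sum_k\|\rho_k-\omega/K\|_1\le2\varepsilon$ for some state $\omega$. The Powers–Størmer inequality $\|\sqrt\rho-\sqrt\sigma\|_2^2\le\|\rho-\sigma\|_1$ gives

$$\Big\|\sum_k\sqrt{\rho_k}\Big\|_2\ge\sqrt K\,(1-\sqrt{2\varepsilon}).$$

The two bounds prove the lemma. ∎

### 2. Symbols of the relay operators

It suffices to treat $M_+$, because $\beta\to-\beta$ exchanges the outcomes. Let $M^0$ be $M_+$ at $d=0$, and put $\Pi=(1-\eta_a)^{\hat n_a}\otimes(1-\eta_b)^{\hat n_b}$. Equation (4) implies

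$$M_+=e^{-d}(M^0+p_d\Pi). \tag{C2}$$

Write $a=|\alpha|^2$, $b=|\beta|^2$, $X=2\mathrm{Re}(\bar\alpha\beta)$ and $g=V\sqrt{t_at_b}$. Define the *symbol* of $\Pi^{1/2}O\Pi^{1/2}$ to be $e^{a+b}\langle\alpha,\beta|O|\alpha,\beta\rangle$. A symbol determines its operator. The symbols of $\Pi$ and $|00\rangle\langle00|$ are $e^{a+b}$ and 1. That of $M^0$ is

$$
e^{a+b}(e^\lambda-1)=\int_0^1\lambda e^{a+b}e^{s\lambda}ds,\qquad\lambda=\tfrac12(t_aa+t_bb+gX). \tag{C3}
$$

Call a symbol *separable* if it is a mixture of functions $|F(\alpha)G(\beta)|^2$ with $F,G$ holomorphic. Its operator is then separable, and products of separable symbols are separable. We use two examples.

First, $e^{s\lambda}$ is separable for $s\ge0$. For any positive semidefinite matrix $J$, $e^{z^\dagger Jz}=\mathbb E|e^{\zeta^\dagger z}|^2$, where $\zeta$ is complex Gaussian with covariance $J$.

Second, a *cell*

$$
w_{00}+w_{10}a+w_{01}b+w_{11}ab+cX \tag{C4}
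$$

with nonnegative weights is separable if $c^2\le\min\{w_{00}w_{11},\,w_{10}w_{01}\}$. Lower the weights until both products equal $c^2$. For $c\ne0$, what remains is the average over $\varphi$ of $|p+p'e^{i\varphi}\alpha|^2|q+q'e^{i\varphi}\beta|^2$ for suitable real $p,p',q,q'$. The same holds with $\alpha,\beta$ replaced by $\alpha^2,\beta^2$.

### 3. Arbitrary sources

Let $v\in(0,V]$ solve $v/(1+v^2)=g/(t_a+t_b)$. Put

$$
u_a=\frac{t_a-v^2t_b}{1-v^4},\qquad u_b=\frac{t_b-v^2t_a}{1-v^4},\qquad d_*=\frac{vg}2\le\frac{(1+V^2)V^2\bar t}{2}.
$$

Both $u_a$ and $u_b$ are nonnegative, because $v^2\le\min\{t_a/t_b,t_b/t_a\}$. Direct expansion gives

$$
2(\lambda+d_*)=u_a\big(|\alpha+v\beta|^2+v^2\big)+u_b\big(|\beta+v\alpha|^2+v^2\big).
$$

For a standard complex Gaussian vector $\zeta$,

$$
\big(|\alpha+v\beta|^2+v^2\big)e^{a+b}=\mathbb E\big|(\alpha+v\zeta_b)\,e^{\bar\zeta_a\alpha}\,e^{\bar\zeta_b\beta}\big|^2 .
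$$

Hence $(\lambda+d_*)e^{a+b}$ is separable. Equation (C3), with $\lambda+d_*$ in place of $\lambda$, shows that $M^0+(1-e^{-d_*})\Pi$ is separable.

By Eq. (C2), each $M_\pm$ becomes separable on adding a positive operator of norm at most $[d_*-p_d]_+$. In the entanglement-based picture, with failed rounds erased, the users' state therefore obeys $\rho\le(1+2[d_*-p_d]_+)\sigma$ for a separable state $\sigma$. An ideal private state with $K$ values passes a privacy test that every separable state passes with probability at most $1/K$ [21]. Thus $R\le\log_2(1+2[d_*-p_d]_+)$, which proves (a).

### 4. Single-photon type protocols

Here $t_a,t_b\le1/4$ and $V\le1/20$. Define

$$
D_{nm}=\frac{t_an+t_bm}{2\,n!\,m!},\qquad w=3V^4\bar t,\qquad w_0=\frac{V^4\bar t}{0.432},
$$

$$
\mathcal B=w_0+0.6\,(D_{10}a+D_{01}b+D_{11}ab)+\tfrac12gX .
$$

*The operator with symbol $\mathcal B$ is admissible with zero excess.* Factors from $\Pi$ are product weights and can be absorbed in $f_i,g_i$. The only nonzero vectors are $\psi_{00},\psi_{10},\psi_{01},\psi_{11}$. They are orthogonal, except that the unit vectors $u,u'$ along $\psi_{10},\psi_{01}$ have overlap $V'=V/0.6$.

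Let $P$ project onto the span of $u$ and $u'$, and set

$$G_1=P-|u'\rangle\langle u'|,\qquad G_2=P-|u\rangle\langle u|,\qquad G_3=I-G_1-G_2 .$$

Then $G_1u=u-V'u'$, $G_2u=0$ and $G_3u=V'u'$. These vectors are orthogonal, and the same holds with $u$ and $u'$ exchanged. On $\psi_{00}$ and $\psi_{11}$, $G_3$ is the identity.

Equation (C1) thus holds with equality for the weights $\|G_i\psi_{nm}\|^2$. The weights for $i=1,2$ are each supported on one point. Those for $i=3$ form the matrix

$$
\begin{pmatrix}w_0&0.6V'^2D_{01}\\0.6V'^2D_{10}&0.6D_{11}\end{pmatrix},
$$

which has rank one by the choice of $w_0$. All three therefore factorize.

*The remainder is separable.* Since $\int_0^1[1-(1-s)\lambda]e^{s\lambda}ds=1$,

$$
e^{a+b}(e^\lambda-1)+w=\mathcal B+\int_0^1S_{1-s}\,e^{s\lambda}ds,\qquad
S_r=\lambda e^{a+b}+(w-\mathcal B)(1-r\lambda). \tag{C5}
$$

We show that $S_r$ is separable for $0\le r\le1$. Expand it using $X^2=2ab+X_2$, where $X_2=2\mathrm{Re}(\bar\alpha^2\beta^2)$. The coefficient of $a^nb^m$ is at least

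- $0.68V^4\bar t$ at $(0,0)$;
- $(0.4-w)D_{nm}$ at $(1,0)$ and $(0,1)$;
- $0.4D_{11}$ at $(1,1)$;
- $D_{nm}$ elsewhere.

The remaining terms are $c_{nm}a^nb^mX$ and $rg^2X_2/4$. Their coefficients satisfy $|c_{00}|\le wg/2$ and, at all other points, $|c_{nm}|\le0.6g/(n!\,m!)$.

Complete each term $c_{nm}a^nb^mX$ to $a^nb^m$ times a cell, using one tenth of $D$ at each nonvacuum corner. A point belongs to at most four cells, and $(1,0)$ and $(0,1)$ belong to only two. For $(n,m)\ne(0,0)$,

$$
\min\{D_{nm}D_{n+1,m+1},\ D_{n+1,m}D_{n,m+1}\}\ge\frac{t_at_b}{8(n!\,m!)^2}.
$$

The cell condition then follows from $0.36V^2\le1/800$. For the cell at $(0,0)$, use vacuum weight $0.3V^4\bar t$. Its two products are $0.015V^4t_at_b$ and $t_at_b/400$, and both exceed $w^2g^2/4$.

Complete the $X_2$ term with another $0.3V^4\bar t$ of vacuum weight and with $0.6D$ at $(2,0)$, $(0,2)$ and $(2,2)$. The two products are $0.045V^4t_at_b$ and $0.09t_at_b$, and both exceed $g^4/16$. All unused coefficients are nonnegative, so $S_r$ is separable.

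By Eq. (C5), $M^0+w|00\rangle\langle00|$ decomposes into admissible operators with zero excess. If $p_d\ge w$, Eq. (C2) only adds product projectors.

If $p_d<w$, conjugate every piece by the diagonal operator that multiplies $|00\rangle$ by $\sqrt{p_d/w}$. Since $M^0|00\rangle=0$, the pieces now sum to $M^0+p_d|00\rangle\langle00|$. Up to an isometry, this only shortens the vectors $\psi_{00}$, so Eq. (C1) remains true. The excess is at most $w-p_d$ per detector, and Lemma 2 proves (b).

### 5. Phase-matching type protocols

For $V>1/50$, part (a) gives $R\le3.75V^2\eta<200V^3\eta$. Assume $V\le1/50$, and put $A=\eta_a\mu_a$, $B=\eta_b\mu_b$ and $\Lambda=A+B$.

*Both intensities are at most $32V$.* The key rate is at most the users' mutual information conditioned on the announcement [12]. Let $q_c$ be the probability (4), and let $q^0$ be its value at $V=0$, which is independent of the phases. Bounding relative entropy by the $\chi^2$ divergence gives

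$$
R\le\sum_{c}\frac{\mathbb E(q_c-q^0)^2}{q^0\ln2}
=\sum_c\frac{\mathbb E(e^{cv}-1)^2}{(e^{\Lambda/2+d}-1)\ln2},
$$

where $v=\lambda_+-\Lambda/2$ and $|v|\le V\sqrt{AB}<0.003$. Hence

$$R\le\frac{4.04}{\ln2}V^2\min\{A,B\}<200V^3\eta .$$

*One intensity exceeds $32V$.* Suppose it is Alice's. We show that $R=0$. In the symbol variables her amplitude has squared modulus $\mu'=(1-\eta_a)\mu_a\ge25.6V$. Denote the users' phases by $\theta_a,\theta_b$.

On Alice's mode let $E=\sum_n|n\rangle\langle n+1|$. Then $\langle E\rangle=s_1e^{i\theta_a}$ and $\langle E^2\rangle=s_2e^{2i\theta_a}$. Jensen's inequality gives

$$s_1^2,\ s_2\ge\frac{\mu'}{\mu'+3/2}\ge12.5V .$$

For $\omega\in[0,2\pi)$, define a Hermitian $2\times2$ operator matrix $Y$ by

$$
Y_{11}=Y_{22}=\frac{\sqrt{2V}}{2s_1}\big(e^{-i\omega}E+e^{i\omega}E^\dagger\big),\qquad
Y_{12}=\frac{\sqrt{2V}}{s_1}e^{-i\omega}E+\frac V{s_2}e^{-2i\omega}E^2 .
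$$

Its norm is at most $0.4+0.4+0.08<1-V$. Put $\Gamma=\begin{pmatrix}1&V\\V&1\end{pmatrix}$ and $\hat z=(\sqrt{t_a}\,\hat a,\sqrt{t_b}\,\hat b)^T$. The operator

$$O_\omega=\tfrac12\hat z^\dagger(\Gamma+Y)\hat z$$

is positive, and its average over $\omega$ has coherent-state expectation $\lambda$. On the emitted states,

$$
\langle O_\omega\rangle=\frac\Lambda2\Big[1+\sqrt{2V}\cos(\theta_a-\omega)\Big]\Big[1+\frac{2\sqrt{2VAB}}{\Lambda}\cos(\theta_b-\omega)\Big].
$$

This expression factorizes. Multiplying a symbol by $|F(\alpha)G(\beta)|^2$ preserves both positivity of the operator and factorization. Equations (C2) and (C3) therefore decompose $M_\pm$ into admissible operators with zero excess. Lemma 2 gives $R=0$, which completes the proof of (c). ∎
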